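\documentclass[10pt,reqno]{article}
\usepackage[b5paper,top=1.2in,left=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{MainThm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\inv}{^{-1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
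\newcommand{\Lim}[2]{\mathrm{lim}^{(#1)}_{#2}\,}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{The Universal $R$ Operator for Positive Representations:
A Proof from Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, the same in all Dynkin types, of Ip's formula for the
universal $R$ operator of the positive representations of a split real quantum
group. The quantum Weyl element is written as a product of three quantum
dilogarithms. The $R$ operator is first built from the simple generators, and
its factorization over the positive roots is then obtained by scaling limits.
Only the rank one identities of the quantum dilogarithm are used.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we reprove the main theorem of \cite{Ip3}, which expresses the
universal $R$ operator of a split real quantum group $\cU_q(\g_\R)$ as a
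product of quantum dilogarithms $g_b$ over the positive roots. It extends the
rank one formula of \cite{Fa,BT}, and it is the analytic counterpart of the
formula of Kirillov--Reshetikhin \cite{KR} and Levendorski\u{\i}--Soibelman
\cite{LS}.

The positive representations $\cP_\lambda$ were introduced in \cite{FI} and
constructed for all types in \cite{Ip1,Ip2}. The rescaled generators
$e_i,f_i,K_i$ act on them by unbounded positive operators. One asks for a
unitary $R$ on $\cP_{\lambda_1}\ox\cP_{\lambda_2}$ with the following two
properties.
\begin{itemize}
\item Braiding, as an equality of self-adjoint operators:
\begin{equation}\label{braid}
R\,\Delta(X)\,R\inv=\Delta'(X),\qquad X=e_i,\ f_i,\ K_i,
\end{equation}
where $\Delta'$ is the opposite coproduct.
\item Quasi-triangularity:
\begin{equation}\label{qt}
(\Delta\ox id)(R)=R_{13}R_{23},\qquad (id\ox\Delta)(R)=R_{13}R_{12}.
\end{equation}
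On the left, the formula for $R$ is evaluated with a tensor product of two
representations in one of its legs.
\end{itemize}

\begin{MainThm}
Let $\g$ be a simple Lie algebra of any type, and let
$w_0=s_{i_1}\cdots s_{i_N}$ be a reduced expression of the longest element.
\begin{enumerate}
\item On the positive representations and their tensor products, Lusztig's
automorphisms are implemented by unitaries $T_i$ satisfying the braid
relations. For $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, the positive
self-adjoint operators
\[
e_{\beta_k}=\Ad(T_{i_1}\cdots T_{i_{k-1}})\,e_{i_k},\qquad
f_{\beta_k}=\Ad(T_{i_1}\cdots T_{i_{k-1}})\,f_{i_k}
\]
act on smooth vectors as Lusztig's root vectors.
\item With $\bQ$ the Cartan factor \eqref{Q}, the unitary operator
\[
R=\bQ^{\frac12}\,g_{b_{i_N}}(e_{\beta_N}\ox f_{\beta_N})\cdots
g_{b_{i_1}}(e_{\beta_1}\ox f_{\beta_1})\,\bQ^{\frac12}
\]
does not depend on the reduced expression and satisfies \eqref{braid} and
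\eqref{qt}.
\end{enumerate}
\end{MainThm}

In \cite{Ip3} the Weyl elements come from diagonalizing the Casimir of each
$\mathfrak{sl}_2$ subalgebra and computing a ribbon element. The relations
\eqref{braid}--\eqref{qt} are reduced to rank two and checked with generalized
pentagon identities, in detail in the simply-laced case and in outline
otherwise. A second argument goes through multiplier Hopf algebras. The
$R$-matrix was later identified with a sequence of cluster mutations, in type
$A$ by Schrader--Shapiro \cite{SS} and formally in all types by Ip \cite{Ip4}.
Goncharov--Shen \cite{GS} obtain the braiding and the braid group action from
the cluster structure of moduli spaces of local systems. The closest
operator-theoretic works are \cite{DSSV,DJM}, where the Borel part is made into
a locally compact quantum group, in type $A$ and in the classical types
respectively.

Our proof needs no spectral decomposition, integral identity, cluster structure
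or rank two computation. It has three steps.

The first is a closed formula for the Weyl element:
\[
T_i=g_{b_i}(e_i)\,q_i^{-H_i^2/4}\,g_{b_i}(f_i)\,q_i^{-H_i^2/4}\,g_{b_i}(e_i).
\]
Positivity of the root vectors is then automatic, and the coproduct of $T_i$ is
one application of the pentagon relation.

Next, each $f_j$ is a sum of $q$-commuting monomials $x_l$. The ordered product
$\Theta$ of the factors $g_{b_j}(e_j\ox x_l)$ involves no root vectors. Once it
is known to be independent of the choice of monomials, the two required
properties follow by rearranging its factors.

Finally, $\Theta$ intertwines the Weyl elements. This allows us to remove the
factors $g(e_{\beta_k}\ox f_{\beta_k})$ from $\Theta$ one at a time, each as a
limit under conjugation by the Cartan subgroup. Comparing two such limits gives
the braid relations, and shows that nothing is left after $N$ steps.

Several ingredients are borrowed. The formula for $T_i$ is a non-compact
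version of Saito's triple product of $q$-exponentials \cite{Sa}, and the use of
its coproduct goes back to \cite{KR,LS}. The product $\Theta$ is Berenstein's
group-like element \cite{Be}. It was applied to $R$ in \cite{SS,Ip4}, and it
appears in \cite{DSSV,DJM} together with form sums and the Heisenberg double
structure that we use. Passing from algebraic identities to affiliation, as in
Lemma \ref{minor}, is also the theme of \cite{IT} in type $A$. The limits in
Proposition \ref{simple} stand in for the weight argument of
Heckenberger--Schneider \cite{HS}.

We take three things from the literature: the basic identities of $g_b$ (Lemma
\ref{dilog}), the construction of $\cP_\lambda$ (Theorem \ref{posrep}), which
the Main Theorem presupposes, and the formula \eqref{feigin} for Feigin's
homomorphism. No result of \cite{Ip3} is used.

Section \ref{sec:prelim} fixes conventions. The three steps occupy Sections
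\ref{sec:weyl}, \ref{sec:theta} and \ref{sec:R}. In Section \ref{sec:lusztig}
we identify $\Ad T_i$ with Lusztig's automorphism.

\section{Preliminaries}\label{sec:prelim}

Let $\bi=\sqrt{-1}$ and $q=e^{\pi\bi b^2}$, where $0<b^2<1$ and $q$ is not a
root of unity (but see Remark \ref{rational}).

\subsection{The quantum group $\cU_q(\g)$}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix and $(a^{ij})$ its inverse. Put
$b_i^2=b^2$ for long roots, and $b_i^2=b^2/2$ (in type $G_2$, $b^2/3$) for
short roots. Let $q_i=e^{\pi\bi b_i^2}$. Note that $-a_{ij}b_i^2<1$. We scale
the invariant inner product so that
\[
(\alpha_i,\alpha_j)=\tfrac12 b_i^2a_{ij}.
\]
We use the generators $K_i=q_i^{H_i}$, $e_i=2\sin(\pi b_i^2)E_i$ and
$f_i=2\sin(\pi b_i^2)F_i$, and write $K_\mu=\prod K_i^{\mu_i}$ for
$\mu=\sum\mu_i\alpha_i$ with $\mu_i\in\R$. The coproduct is
\[
\Delta(K_i)=K_i\ox K_i,\qquad
\Delta(X_i)=K_i^{-\frac12}\ox X_i+X_i\ox K_i^{\frac12}\quad(X=e,f),
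\]
and the Cartan factor is
\begin{equation}\label{Q}
\bQ=\prod_{i,j}q_i^{a^{ij}H_i\ox H_j}.
\end{equation}
Lusztig's automorphisms \cite{Lu}, normalized as in \cite{Ip3}, are
\begin{gather*}
\tau_i(K_\mu)=K_{s_i\mu},\qquad \tau_i(e_i)=q_if_iK_i\inv,\qquad
\tau_i(f_i)=q_ie_iK_i,\\
\tau_i(X_j)=D_1\cdots D_m(X_j),\qquad
D_s(Y)=\frac{q_i^{s-\frac m2}YX_i-q_i^{\frac m2-s}X_iY}{q_i^s-q_i^{-s}},
\end{gather*}
where $X=e,f$, $j\neq i$ and $m=-a_{ij}$.

\subsection{$q$-commuting positive operators}

A \emph{positive} operator is a self-adjoint operator $A\geq0$ with trivial
kernel. Commutation always means commutation of spectral measures, and
$\Ad U(A)=UAU\inv$. We write
\[
\br{A,B}=\kappa\quad\text{if}\quad \Ad A^{\bi s}(B)=e^{-2\pi\kappa s}B
\quad\text{for all }s\in\R .
\]
This bracket is antisymmetric. It is the integrated form of
$AB=e^{2\pi\bi\kappa}BA$.

A \emph{Weyl family} is a finite set of positive operators $A_k$, any two of
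which have a bracket. Its \emph{monomials} are the positive operators
\[
A_1^{c_1}\star\dots\star A_r^{c_r}=\exp\Big(\sum c_k\log A_k\Big),
\qquad c_k\in\R .
\]
The bracket is additive with respect to $\star$, and $A\star B$ extends
$e^{-\pi\bi\br{A,B}}AB$. Let $\cW$ be the space of vectors lying in the domain
of all monomials. It is invariant under them. Averaging over the unitaries
$A_k^{\bi s}$ with Gaussian weights shows that $\cW$ is dense in the common
domain of any finite set of monomials, for the joint graph norm.

As in \cite{DSSV}, \emph{all sums of positive operators are form sums}. Each of
our sums runs over a Weyl family, so its form is densely defined. Form sums are
associative and extend operator sums. They commute with unitary conjugation and
with tensoring by a positive operator. In particular, if
$\br{X,A}=\br{X,B}=\kappa$ then $\br{X,A+B}=\kappa$. By the spectral theorem,
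an identity valid for all $t>0$ remains valid when $t$ is replaced by a
positive operator on another tensor factor.

\subsection{The quantum dilogarithm}

The function $g_b$ of \cite{BT} is continuous, non-constant and of modulus one
on $\R_{>0}$, and $g_b(x)\to1$ as $x\to0$. The functions $x\mapsto g_b(tx)$,
$t>0$, therefore separate points. So the unitaries $g_b(tA)$ determine $A$, and
they generate the same von Neumann algebra as $A$.

\begin{Lem}\label{dilog}
Let $g=g_b$ and $\br{U,V}=mb^2<1$, with $m$ a positive integer. Then
\begin{equation}\label{conj}
\Ad g(V)\,(U)=\sum_{r=0}^m\qbin mr_q U\star V^r,\qquad
\Ad g(U)\inv(V)=\sum_{r=0}^m\qbin mr_q V\star U^r,
\end{equation}
and the $q$-binomial coefficients are positive. If $m=1$, then
\begin{equation}\label{exp}
g(U+V)=g(U)g(V),\qquad g(V)g(U)g(V)\inv=g(U)g(U\star V).
\end{equation}
\end{Lem}

\begin{proof}
The case $m=1$ is classical \cite{Wo,FKV,BT}; see \cite{DSSV} for the
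formulation with form sums. The case $m>1$ is needed only in Section
\ref{sec:lusztig}. Up to multiplicity, $V=e^x$ and
$U^{1/2}\psi(x)=\psi(x+\pi\bi mb^2)$ on $L^2(\R)$. On the strip
$0\leq\eta\leq\pi mb^2$, the function $g(e^{x+\bi\eta})$ is holomorphic and has
no zeros, and $|g(e^{x+\bi\eta})|^{-2}$ is comparable to
$1+e^{x\eta/\pi b^2}$. On the upper edge it equals $\sum\qbin mr_qe^{rx}$,
because $g(q\inv z)=(1+z)g(qz)$ and $\overline{g(z)}=g(\bar z)\inv$. Hence the
two sides of the first identity in \eqref{conj} have the same closed form. The
second follows by complex conjugation.
\end{proof}

From now on $g_i=g_{b_i}$, and we apply the lemma with $b_i$ in place of $b$.

\subsection{Positive representations}

Fix a reduced word $(i_1,\dots,i_N)$ of $w_0$ and $\lambda\in\R^I$. On
$L^2(\R^N)$, with coordinates $u_k$ and $p_k=\frac1{2\pi\bi}\partial_{u_k}$,
put
\begin{gather*}
y_k^\pm=\exp\Big(2\pi b_{i_k}p_k\pm\pi\Big(b_{i_k}(u_k+2\lambda_{i_k})
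+\sum_{l<k}a_{i_li_k}b_{i_l}u_l\Big)\Big),\\
f_j^\pm=\sum_{i_k=j}y_k^\pm,\qquad f_j=f_j^++f_j^-,\qquad
K_j=\exp\Big(-2\pi b_j\lambda_j-\pi\sum_la_{i_lj}b_{i_l}u_l\Big).
\end{gather*}
For the last letter $i=i_N$, put also
\[
d_i=e^{\pi b_i(u_N-2p_N)},\qquad d_i'=e^{\pi b_i(-u_N-2p_N)},\qquad
e_i=d_i'+d_i .
\]

\begin{Thm}[\cite{Ip1,Ip2}]\label{posrep}
The operators $f_j,K_j$ attached to different reduced words are identified by
unitaries that do not depend on $\lambda$. Make these identifications, and
define each $e_i$ from a word ending in $i$. Then $e_j,f_j,K_\mu$ have a common
invariant core, on which they satisfy the relations of $\cU_q(\g)$.
\end{Thm}

This is the representation $\cP_\lambda$. For each $i$ we fix a word ending in
$i$, which also fixes $d_i$ and $d_i'$. The half sums $f_j^\pm$ do not depend
on the word either. Indeed, by \eqref{conj}, $e^{\mp2\pi b_j\lambda_j}f_j$
tends to $f_j^\pm|_{\lambda=0}$ in the strong resolvent sense as
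$\lambda_j\to\pm\infty$.

\begin{Def}
A \emph{chain} for positive operators $(\phi_j)_{j\in I}$ is a Weyl family
$x=(x_1,\dots,x_r)$, with colours $c(l)\in I$, such that
\[
\br{x_k,x_l}=(\alpha_{c(k)},\alpha_{c(l)})\quad(k<l),\qquad
\phi_j=\sum_{c(l)=j}x_l .
\]
\end{Def}

By \eqref{exp}, $g_j(t\phi_j)$ is the product of the $g_j(tx_l)$ with $c(l)=j$.
All such products are taken with the index increasing from left to right.

The following facts are read off from the formulas for the word ending in $i$.
The family
\begin{equation}\label{stdchain}
(x_1,\dots,x_{2N})=(y_N^+,\dots,y_1^+,y_1^-,\dots,y_N^-)
\end{equation}
is a chain for $(f_j)$, with first and last colour $i$. We have
\[
d_i\star x_1=K_i\inv,\quad d_i'\star x_{2N}=K_i,\quad
\br{d_i',d_i}=\br{d_i,x_1}=\br{x_{2N},d_i'}=b_i^2 .
\]
Moreover, $d_i$ commutes with $x_l$ for $l\neq1$, and $d_i'$ commutes with
$x_l$ for $l\neq2N$. So \eqref{conj} gives, for $t>0$,
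\begin{align}
\Ad g_i(td_i)(x_1+tK_i\inv)&=x_1,&
\Ad g_i(td_i')(x_{2N})&=x_{2N}+tK_i,\label{dx}\\
\Ad g_i(tx_{2N})(e_i+tK_i)&=e_i,&
\Ad g_i(tx_1)(e_i)&=e_i+tK_i\inv.\label{xe}
\end{align}

\subsection{Modules and scaling limits}

Given commuting positive operators $K_i$, we say that $X$ has \emph{weight}
$\nu$ if $\br{K_\mu,X}=(\mu,\nu)$ for all $\mu$. In that case
$\Ad\bQ(X\ox1)=X\ox K_\nu$ and $\Ad\bQ(1\ox X)=K_\nu\ox X$.

\begin{Def}
A \emph{module} is a Hilbert space with commuting positive operators $K_i$ and
positive operators $e_i,f_i$ of weights $\alpha_i,-\alpha_i$, such that $e_i$
commutes with $f_j$ for $i\neq j$, and for all $t>0$
\begin{equation}\label{M}
\begin{aligned}
\Ad g_i(tf_i)(e_i+tK_i)&=e_i+tK_i\inv,\\
\Ad g_i(te_i)(f_i+tK_i\inv)&=f_i+tK_i .
\end{aligned}
\end{equation}
\end{Def}

The relations \eqref{M} are the rank one braiding relations of \cite{BT}, with
one leg replaced by a scalar. Exchanging $e_i\leftrightarrow f_i$ and
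$K_i\leftrightarrow K_i\inv$ turns a module $M$ into a module $M^\omega$. For
two modules, let $M\bx M'$ be the space $M\ox M'$ with the operators
\[
e_i\ox K_i+1\ox e_i,\qquad K_i\inv\ox f_i+f_i\ox1,\qquad K_i\ox K_i .
\]
This product is associative. The unitary $\bQ^{1/2}$ identifies the tensor
product defined by $\Delta$ with $M\bx M'$.

\begin{Lem}
$\cP_\lambda$ is a module, and so is $M\bx M'$ for any modules $M,M'$.
\end{Lem}

\begin{proof}
The weights and the commutation of $e_i$ with $f_j$ are checked term by term.
In $\cP_\lambda$, the first relation in \eqref{M} follows from \eqref{xe},
since the inner members of \eqref{stdchain} commute with $e_i$. The second
follows from \eqref{dx} and $g_i(te_i)=g_i(td_i')g_i(td_i)$.

For $M\bx M'$, drop the index $i$. Conjugation by $g(tf\ox1)$ and then by
$g(tK\inv\ox f)$ acts as
\[
(e+tK)\ox K+1\ox e\ \mapsto\ (e+tK\inv)\ox K+1\ox e\ \mapsto\
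e\ox K+tK\inv\ox K\inv+1\ox e .
\]
By \eqref{exp} this is the first relation. The second follows because
$(M\bx M')^\omega$ is the flip of $M'^\omega\bx M^\omega$.
\end{proof}

A \emph{positive module} is a finite $\bx$-product of positive representations.
It has a chain for $(f_j)$ whose members have weights $-\alpha_{c(l)}$. Indeed,
if $x,x'$ are such chains for $M,M'$, then
\begin{equation}\label{concat}
(K_{c'(l)}\inv\ox x'_l)_l\quad\text{followed by}\quad(x_l\ox1)_l
\end{equation}
is one for $M\bx M'$.

For a unitary $Z$ on a tensor product of modules, let $\Lim ah Z$ be the strong
limit of $\Ad K_h^{\bi s}(Z)$ as $s\to+\infty$, with $K_h$ acting in leg $a$.
If $X$ has weight $\nu$ in that leg, then
\[
\Lim ah g_i(X)=g_i(X)\ \text{ if }(h,\nu)=0,\qquad
\Lim ah g_i(X)=1\ \text{ if }(h,\nu)>0 .
\]
All our limits are unitary, so they respect products and inverses. Fix vectors
$\eta_i$ with $(\eta_i,\alpha_i)=0$ and $(\eta_i,\alpha_j)>0$ for $j\neq i$.
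Then $(\eta_i,\beta)>0$ for every positive root $\beta\neq\alpha_i$.

\section{The quantum Weyl element}\label{sec:weyl}

\begin{Def}
On any module, put $\gamma_i=q_i^{H_i^2/4}$ and
\[
T_i=g_i(e_i)\,\gamma_i\inv\,g_i(f_i)\,\gamma_i\inv\,g_i(e_i).
\]
\end{Def}

In the proofs of this section we drop the index $i$. Note that
$\Ad\gamma(X)=X\star K^{\kappa}$ whenever $\br{K,X}=\kappa b_i^2$.

\subsection{Action in rank one}

\begin{Prop}\label{weyl}
The unitary $T_i$ is the same for $M$ and $M^\omega$, and
\[
\Ad T_i(K_\mu)=K_{s_i\mu},\qquad \Ad T_i(e_i)=f_i\star K_i\inv,\qquad
\Ad T_i(f_i)=e_i\star K_i .
\]
\end{Prop}

\begin{proof}
By \eqref{conj} and \eqref{M}, the five factors of $T$ act in turn as
\[
K\mapsto K+K\star e\mapsto K+e\mapsto K\inv+e\mapsto K\inv+K\inv\star e
\mapsto K\inv .
\]
Since $T$ commutes with $K_\mu$ for $\mu\perp\alpha_i$, the first formula
follows. In particular $T$ commutes with $\gamma$. The same holds for
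$T'=g(f)\gamma\inv g(e)\gamma\inv g(f)$, the Weyl element of $M^\omega$.

For $t>0$ let $k_t$ be the imaginary power of $K$ with $\Ad k_t(e)=te$ and
$\Ad k_t(f)=f/t$. Then $T=k_tTk_t$ and $T'=k_tT'k_t$. Moving both copies of
$k_t$ inwards gives
\begin{equation}\label{Tt}
T=g(te)\gamma\inv N_t,\quad T'=N_t\gamma\inv g(tf),\quad\text{where }
N_t=g(f/t)\,\gamma\inv k_t^2\,g(e/t).
\end{equation}
As $t\to0$, $N_t$ therefore tends both to $\gamma T$ and to $T'\gamma$. Hence
$T=T'$.

Put $\se=\gamma\inv g(e)$, $\sff=\gamma\inv g(f)$ and $\sw=\gamma\inv T$. We
have shown that
\begin{equation}\label{efe}
\sw=\se\sff\se=\sff\se\sff,\qquad\text{so}\qquad
\sw\se=\sff\sw,\quad\sw\sff=\se\sw .
\end{equation}
Thus $\Ad\sw$ exchanges $g(e)$ and $g(f)$. Since $\sw k_t=k_t\inv\sw$, it
exchanges $g(te)$ and $g(tf)$ for all $t$, and so it exchanges $e$ and $f$. The
last two formulas follow from $T=\gamma\sw$.
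\end{proof}

\subsection{The coproduct}

\begin{Prop}\label{coprod}
Let $S_i=g_i(e_i\ox f_i)$. The Weyl element of $M\bx M'$ is
$S_i\inv(T_i\ox T_i)$.
\end{Prop}

\begin{proof}
Subscripts now denote legs. Let $Q=q_i^{H\ox H/2}$. It is inverted by each of
$\Ad\sw_1$ and $\Ad\sw_2$. By \eqref{exp}, the operators $\gamma,\se,\sff$ of
$M\bx M'$ are
\[
\gamma_1\gamma_2Q,\qquad \se_1Q\inv\se_2,\qquad \sff_2Q\inv\sff_1 .
\]
Substitute $\se_2\sff_2=\sff_2\inv\sw_2$ and $\sff_1\se_1=\se_1\inv\sw_1$, and
move $\sw_1,\sw_2$ to the right using \eqref{efe}. The operator $\sw$ of
$M\bx M'$ becomes
\[
\se_1Q\inv(\se_2\sff_2)Q\inv(\sff_1\se_1)Q\inv\se_2
=\se_1Q\inv\sff_2\inv Q\,\se_1\inv Q\inv\sff_2\,\sw_1\sw_2 .
\]
Let $U=K\ox f$ and $V=e\ox1$. Then $\br{U,V}=b_i^2$ and
$Q\inv\sff_2Q=\gamma_2\inv g(U)$. By the pentagon relation in \eqref{exp}, the
last expression equals
\begin{align*}
\gamma_1\inv g(V)g(U)\inv g(V)\inv g(U)\gamma_1\,Q\inv\sw_1\sw_2
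&=\gamma_1\inv g(U\star V)\inv\gamma_1\,Q\inv\sw_1\sw_2\\
&=g(e\ox f)\inv Q\inv\sw_1\sw_2 .
\end{align*}
Now multiply on the right by $\gamma_1\gamma_2Q$.
\end{proof}

\section{The $R$ operator from the simple generators}\label{sec:theta}

\subsection{Products along a chain}

Let $a=(a_i)$ be positive operators of weights $\alpha_i$ on a module. For a
chain $x$ on a second Hilbert space, put
\[
\Theta_a(x)=g_{c(1)}(a_{c(1)}\ox x_1)\cdots g_{c(r)}(a_{c(r)}\ox x_r).
\]

\begin{Lem}\label{tele}
Let $\phi_j$ be positive operators of weights $-\alpha_j$ on the same module,
and let $\epsilon,\epsilon'\in\{0,1\}$. Suppose that $a_i$ commutes with
$\phi_j$ for $i\neq j$, and that
$\Ad g_j(ta_j)(\phi_j+\epsilon tK_j\inv)=\phi_j+\epsilon'tK_j$ for all $t>0$.
If $x$ is a chain for $(f_j)$, then
\[
\Ad\Theta_a(x)\,(\phi_j\ox1+\epsilon K_j\inv\ox f_j)
=\phi_j\ox1+\epsilon'K_j\ox f_j .
\]
\end{Lem}

\begin{proof}
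With sums over indices $l$ of colour $j$, let
\[
\Sigma_k=\phi_j\ox1+\epsilon\sum_{l\leq k}K_j\inv\ox x_l
+\epsilon'\sum_{l>k}K_j\ox x_l .
\]
The operator $a_{c(k)}\ox x_k$ commutes with $K_j\inv\ox x_l$ for $l<k$, and
with $K_j\ox x_l$ for $l>k$, because the brackets in the two legs cancel. By
the hypotheses with $t=x_k$, the $k$-th factor of $\Theta_a(x)$ thus conjugates
$\Sigma_k$ to $\Sigma_{k-1}$.
\end{proof}

By \eqref{M}, the lemma applies with $(a,\phi,\epsilon,\epsilon')=(e,f,1,1)$ on
any module. By \eqref{dx}, on $\cP_\lambda$ it also applies with
\begin{equation}\label{cases}
(d,f,1,0),\qquad(e,f^+,1,0),\qquad(d',f^-,0,1).
\end{equation}

\subsection{Independence of the chain}

\begin{Def}
A module is \emph{coherent} if $\Theta_e(x)=\Theta_e(\tilde x)$ whenever $x$
and $\tilde x$ are chains for the same operators.
\end{Def}

Call a chain \emph{reduced} if its colours form a reduced word of $w_0$.

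\begin{Lem}\label{minor}
Suppose that $(\phi_j)$ has a reduced chain. Then there is a positive operator
$\Lambda$, affiliated with the von Neumann algebra generated by the $\phi_j$,
with the following property. For every reduced chain $x$ for $(\phi_j)$, it is
a constant multiple of a monomial in $x$ with all exponents positive.
\end{Lem}

\begin{proof}
Let $U^+$ and $U^-$ be the algebras generated by the $E_j$ and the $F_j$. For
every linear form $\ell$ on a weight space of $U^-$ there is a non-commutative
polynomial $p$ such that, for all chains $x$ for $(\phi_j)$,
\begin{equation}\label{feigin}
p(\phi)=\sum_{n}\kappa_n\,\ell\big(F_{c(1)}^{n_1}\cdots F_{c(r)}^{n_r}\big)\,
x_1^{n_1}\cdots x_r^{n_r}\quad\text{on }\cW,
\end{equation}
with constants $\kappa_n\neq0$. This is Berenstein's description of Feigin's
homomorphism \cite[(1.7) and Corollary 1.3]{Be}, together with the fact that
the graded dual of $U^-$ is generated in degree one when $q$ is not a root of
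unity \cite[Chapter 8]{Ja}.

As in \cite[Section 3]{Be}, we use extremal vectors. In the simple
$\cU_q(\g)$-module with highest weight vector $v$ of weight $\rho$, let
$\ell(u)$ be the coefficient of the lowest weight vector in $uv$. Let $x$ be
reduced. Put $\rho_{N+1}=\rho$ and
$\rho_k=s_{c(k)}\rho_{k+1}=\rho_{k+1}-m_k\alpha_{c(k)}$, so that $m_k>0$. The
vectors $v_{N+1}=v$ and $v_k=F_{c(k)}^{m_k}v_{k+1}$ span the extremal weight
spaces of weights $\rho_k$. The space $U^+v_k$ contains $v_{k+1}$ and is stable
under $F_{c(k)}$. By descending induction it contains
\[
z_k=F_{c(k)}^{n_k}\cdots F_{c(N)}^{n_N}v .
\]
Suppose that $z_k$ is a non-zero multiple of $v_k$. Then $z_{k+1}\in
U^+v_{k+1}$ has weight $\rho_k+n_k\alpha_{c(k)}$, so $n_k\geq m_k$. Also
$n_k\leq m_k$, since the $\alpha_{c(k)}$-string through $\rho_k$ ends at
$\rho_{k+1}$. So $z_{k+1}$ is a non-zero multiple of $v_{k+1}$. It follows that
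$n=(m_1,\dots,m_N)$ gives the only non-zero term of \eqref{feigin}.

Now consider $(p^*p)(\phi)$ on the space of vectors lying in the domain of all
products of the $\phi_j$. It is symmetric, and it commutes with every unitary
that commutes with the $\phi_j$. For each reduced chain it restricts on $\cW$
to a positive multiple of $x_1^{2m_1}\star\dots\star x_N^{2m_N}$, which is
essentially self-adjoint there. Its closure is the required $\Lambda$.
\end{proof}

\begin{Prop}\label{coherent}
If $M$ is a positive module, then $M$ and $M^\omega$ are coherent.
\end{Prop}

\begin{proof}
Let $x,\tilde x$ be chains for the same operators $f_j$.

In $M^\omega$ the $e_j$ have a chain $z$. By \eqref{exp}, $\Theta_e(x)$ is the
product of the $g(z_k\ox x_l)$ over pairs of equal colour, ordered first by $l$
and then by $k$. The factors $(k,l)$ and $(k',l')$ commute when $k>k'$ and
$l<l'$. We may therefore order first by $k$, and obtain
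$\prod_kg(z_k\ox f_{c(k)})$. This does not depend on $x$.

In the same way, for a $\bx$-product we get
\begin{equation}\label{split}
\Theta_e(x)=\prod_lg(e_{c(l)}\ox K_{c(l)}\ox x_l)\,
\prod_lg(1\ox e_{c(l)}\ox x_l).
\end{equation}
Since $(K_{c(l)}\ox x_l)$ is a chain for $(K_j\ox f_j)$, a product of coherent
modules is coherent.

It remains to treat $\cP_\lambda$. The two halves of \eqref{stdchain} are
reduced chains for $(f_j^+)$ and $(f_j^-)$. Let $\Lambda^\pm$ be the operators
given by Lemma \ref{minor}. Computing with the word ending in $i$, we find that
for every $i$
\[
\br{d_i,\Lambda^+}>0,\qquad\br{d_i',\Lambda^+}=0,\qquad\br{\Lambda^-,d_i'}>0 .
\]
By the second case of \eqref{cases}, $Z=\Theta_e(x)\Theta_e(\tilde x)\inv$
commutes with all $f_j^+\ox1$, hence with $\Lambda^+\ox1$. Write
$g_i(e_i\ox x_l)=g_i(d_i'\ox x_l)g_i(d_i\ox x_l)$, conjugate by
$(\Lambda^+)^{\bi s}$, and let $s\to-\infty$. This gives
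$Z=\Theta_{d'}(x)\Theta_{d'}(\tilde x)\inv$. By the third case of
\eqref{cases}, $\Theta_{d'}(\tilde x)\inv\Theta_{d'}(x)$ commutes with
$\Lambda^-\ox1$. Its conjugates by $(\Lambda^-)^{\bi s}$ tend to $1$ as
$s\to+\infty$, so it equals $1$. Hence $Z=1$.
\end{proof}

\subsection{Braiding and quasi-triangularity}

For a coherent module $M_1$ and a positive module $M_2$, define
\[
\Theta=\Theta(M_1,M_2)=\Theta_e(x),\qquad\cR=\bQ\,\Theta,
\]
where $x$ is any chain for the $f_j$ of $M_2$.

\begin{Thm}\label{Rmatrix}
Whenever the operators are defined,
\begin{equation}\label{hex}
\cR(M_1\bx M_2,M_3)=\cR_{13}\cR_{23},\qquad
\cR(M_1,M_2\bx M_3)=\cR_{13}\cR_{12}.
\end{equation}
Moreover, $\cR$ followed by the flip is an isomorphism
$M_1\bx M_2\to M_2\bx M_1$. Equivalently, $\Theta$ commutes with
$K_i\ox K_i$ and
\begin{equation}\label{inter}
\begin{aligned}
\Ad\Theta\,(e_i\ox K_i+1\ox e_i)&=e_i\ox K_i\inv+1\ox e_i,\\
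\Ad\Theta\,(K_i\inv\ox f_i+f_i\ox1)&=K_i\ox f_i+f_i\ox1 .
\end{aligned}
\end{equation}
\end{Thm}

\begin{proof}
Formula \eqref{split} says that
$\Theta(M_1\bx M_2,M_3)=\bQ_{23}\inv\Theta_{13}\bQ_{23}\Theta_{23}$. The chain
\eqref{concat} gives
\begin{equation}\label{hex2}
\Theta(M_1,M_2\bx M_3)=\bQ_{12}\inv\Theta_{13}\bQ_{12}\,\Theta_{12}.
\end{equation}
Multiplying by $\bQ_{13}\bQ_{23}$ and $\bQ_{12}\bQ_{13}$ respectively, we
obtain \eqref{hex}.

By the second formula in \eqref{hex}, it suffices to prove the remaining
statement for $M_2=\cP_\lambda$. Each factor of $\Theta$ commutes with
$K_i\ox K_i$. The second line of \eqref{inter} is Lemma \ref{tele}. For the
first, use the chain \eqref{stdchain} of the word ending in $i$, and apply
\eqref{xe} with $t=e_i\ox1$. The last factor of $\Theta$ conjugates
$e_i\ox K_i+1\ox e_i$ to $1\ox e_i$. The inner factors fix $1\ox e_i$, and the
first factor conjugates it to $e_i\ox K_i\inv+1\ox e_i$.
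\end{proof}

\section{The product over the positive roots}\label{sec:R}

Let $(i_1,\dots,i_k)$ be a reduced word, and put $w_l=s_{i_1}\cdots s_{i_l}$.
Define $\beta_l$, $e_{\beta_l}$ and $f_{\beta_l}$ as in the Main Theorem. By
Proposition \ref{weyl}, these operators have weights $\beta_l$ and $-\beta_l$.
On a tensor product of two modules put
\[
G_l=g_{i_l}(e_{\beta_l}\ox f_{\beta_l}),\qquad\Pi_l=G_l\cdots G_1,\qquad
\bT_l=(T_{i_1}\cdots T_{i_l})^{\ox2}.
\]
Iterating Proposition \ref{coprod}, we see that on a $\bx$-product
\begin{equation}\label{Tw}
T_{i_1}\cdots T_{i_l}=\Pi_l\inv\bT_l .
\end{equation}
Below, $M_1$ is coherent and $M_2,M_3$ are positive.

\subsection{The factors as scaling limits}

\begin{Lem}\label{peel}
On $M_1\ox M_2$ we have $G_k=\Lim1h\Theta\,\Pi_{k-1}\inv$, where
$h=w_{k-1}\eta_{i_k}$.
\end{Lem}

\begin{proof}
By \eqref{M}, the relations \eqref{inter} for the index $i$ also hold with
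$S_i$ in place of $\Theta$. So $S_i\inv\Theta$ commutes with the operators
$e_i,f_i,K_i$ of $M_1\bx M_2$, and hence with their Weyl element. By
Proposition \ref{coprod} this means that
\[
\Theta\cdot S_i\inv(T_i\ox T_i)=(T_i\ox T_i)S_i\inv\cdot\Theta .
\]
Applying this for $i=i_1,\dots,i_{k-1}$, we get
\[
\Theta\,\Pi_{k-1}\inv
=\widetilde G_1\inv\cdots\widetilde G_{k-1}\inv\,\Ad\bT_{k-1}(\Theta),
\qquad\widetilde G_l=\Ad\bT_l(S_{i_l}).
\]
The argument of $\widetilde G_l$ has weight $-\beta_l$ in the first leg. The
root $-w_{k-1}\inv\beta_l$ is positive, and it differs from $\alpha_{i_k}$
because $\beta_l\neq-\beta_k$. Hence $(h,-\beta_l)>0$ and
$\Lim1h\widetilde G_l=1$. Finally $\Lim1{\eta_i}\Theta=S_i$, since only the
factors of colour $i$ survive. So
$\Lim1h\Ad\bT_{k-1}(\Theta)=\Ad\bT_{k-1}(S_{i_k})=G_k$.
\end{proof}

By coherence, $\Theta$ depends on the second leg only through the operators
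$f_j$. By the lemma and induction, the same is true of every $G_l$. We apply
this to $M_2=\cP_\lambda$. Let $x$ be a chain for the $f_j$ of $M_3$, with
members of weights $-\alpha_{c(l)}$, and let $W=\Theta_d(x)$ on $M_2\ox M_3$.
By the first case of \eqref{cases}, $W$ conjugates the $f_j$ of $M_2\bx M_3$ to
$f_j\ox1$. Therefore
\begin{equation}\label{absorb}
Z(M_1,M_2\bx M_3)=W_{23}\inv\,Z_{12}\,W_{23}\qquad
\text{for }Z=\Theta,\ G_l,\ \Pi_l .
\end{equation}

\subsection{The braid relations}

\begin{Prop}\label{simple}
Suppose that $\beta_k=\alpha_i$ is a simple root. Then $e_{\beta_k}=e_i$ and
$f_{\beta_k}=f_i$ on every positive module. Moreover, on $M_1\ox\cP_\lambda$
the operator $\Pi_k\inv\Theta$ commutes with $1\ox d_i$.
\end{Prop}

\begin{proof}
Apply $\Lim3{-\eta_i}$ to \eqref{absorb}. The limit of $W$ is
$C=g_i(d_i\ox f_i)$. So the right-hand side tends to $\sigma(Z_{12})$, where
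$\sigma=\Ad C_{23}\inv$. For $Z=\Theta$ the left-hand side is given by
\eqref{hex2}. For $Z=G_l$, by \eqref{Tw} and \eqref{exp}, it is
\[
\Ad(\Pi_{l-1})_{23}\inv\Big(g_{i_l}\big(e_{\beta_l}\ox K_{\beta_l}\inv\ox
f_{\beta_l}\big)\,(G_l)_{12}\Big).
\]
None of $\beta_1,\dots,\beta_{k-1}$ is $\alpha_i$, so $(\Pi_{l-1})_{23}$ tends
to $1$ for $l\leq k$. Omitting the subscript $12$, we obtain
\begin{equation}\label{three}
\sigma(\Theta)=L\,\Theta,\qquad\sigma(\Pi_{k-1})=\Pi_{k-1},\qquad
\sigma(G_k)=L'G_k,
\end{equation}
where
\[
L=g_i(e_i\ox K_i\inv\ox f_i),\qquad
L'=g_i(e_{\beta_k}\ox K_i\inv\ox f_{\beta_k}).
\]

The first two equations give
$\sigma(\Theta\Pi_{k-1}\inv)=L\,\Theta\Pi_{k-1}\inv$. Apply the limit $\Lim1h$
of Lemma \ref{peel}. It commutes with $\sigma$, and it fixes $L$ because
$(h,\alpha_i)=(h,\beta_k)=0$. Hence $\sigma(G_k)=LG_k$, and so $L=L'$.
Conjugation by $K_i^{\bi s}$ in the first leg multiplies the arguments of $L$
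and $L'$ by the same arbitrary $t>0$. The arguments are therefore equal, that
is,
\[
e_{\beta_k}\ox f_{\beta_k}=e_i\ox f_i\quad\text{on }M_1\ox M_3 .
\]
Take $M_1=M_3^\omega$. By Proposition \ref{weyl} the equation reads
$f_{\beta_k}\ox f_{\beta_k}=f_i\ox f_i$, so $f_{\beta_k}=f_i$ on $M_3$. Taking
$M_1$ positive then gives $e_{\beta_k}=e_i$.

Finally, \eqref{three} and $L=L'$ show that $(\Pi_k\inv\Theta)_{12}$ commutes
with $C_{23}$. Rescaling in the third leg, we see that it commutes with
$g_i(t\,d_i\ox f_i)_{23}$ for all $t$. So it commutes with $1\ox d_i\ox f_i$,
and hence with $1\ox d_i\ox1$.
\end{proof}

\begin{Cor}\label{braidrel}
On positive modules the $T_i$ satisfy the braid relations, and $\Pi_N$ does not
depend on the reduced word of $w_0$.
\end{Cor}

\begin{proof}
Let $(j,i,j,\dots)$ be the alternating word whose length $k$ is the order of
$s_is_j$. Then $\beta_k=\alpha_i$. So $T=T_{i_1}\cdots T_{i_{k-1}}$ conjugates
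$e_{i_k},f_{i_k},K_{i_k}$ to $e_i,f_i,K_i$. Hence $TT_{i_k}=T_iT$, which is the
braid relation. The second statement follows from \eqref{Tw}.
\end{proof}

\subsection{The universal $R$ operator}

\begin{Thm}\label{factor}
For positive modules $M_1,M_2$ we have $\Theta=\Pi_N$.
\end{Thm}

\begin{proof}
Let $Z=\Pi_N\inv\Theta$. For each $i$ there is a reduced word of $w_0$ with
$\beta_N=\alpha_i$. By Proposition \ref{simple} and Corollary \ref{braidrel},
$Z(M_1,\cP_\lambda)$ commutes with all $1\ox d_i$. So $Z_{12}$ commutes with
$W_{23}$, and \eqref{absorb} becomes
\[
Z(M_1,\cP_\lambda\bx M_3)=Z(M_1,\cP_\lambda)\ox1 .
\]
It is thus enough to treat $M_2=\cP_\lambda$. Take $M_3=\cP_\lambda$ as well.
By Theorem \ref{Rmatrix}, $\cR_{23}$ followed by the flip is an isomorphism
$M_2\bx M_3\to M_3\bx M_2$. Hence
\[
\cR_{23}\,Z_{12}\,\cR_{23}\inv=Z_{13}.
\]
Under $\Lim3{-\rho}$ we have $\cR_{23}\to\bQ_{23}$ and $Z_{13}\to1$, while
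$Z_{12}$ is fixed. So $Z=1$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
By Theorem \ref{factor}, $R=\bQ^{-1/2}\cR\,\bQ^{1/2}$. This does not involve
the reduced word. The unitary $\bQ^{1/2}$ commutes with the flip and carries
$\Delta$ to $\bx$, so \eqref{braid} is a restatement of Theorem \ref{Rmatrix}.

Let $J=(\bQ_{12}\bQ_{13}\bQ_{23})^{1/2}$. Since $\cR$ commutes with all
$K_\mu\ox K_\mu$, we have $R_{ab}=J\inv\cR_{ab}J$. By Theorem \ref{factor} for
tensor products, $\Ad J\inv$ also carries the left-hand sides of \eqref{hex} to
those of \eqref{qt}. Hence \eqref{qt} follows from \eqref{hex}.
\end{proof}

\begin{Rem}
Since \eqref{braid} is an equality of self-adjoint operators, it also holds for
their powers of exponent $1/b_i^2$. So $R$ serves both halves of the modular
double.
\end{Rem}

\begin{Rem}\label{rational}
That $q$ is not a root of unity was used only in Lemma \ref{minor}. The
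unitaries of Theorem \ref{posrep} are finite products of quantum dilogarithms
of monomials and linear changes of variables. So $T_i$, $\Theta$ and $\Pi_N$
are strongly continuous in $b$, and the identities of Theorem \ref{Rmatrix},
Proposition \ref{simple} and Theorem \ref{factor} extend to rational
$b^2\in(0,1)$.
\end{Rem}

\section{Lusztig's isomorphism}\label{sec:lusztig}

It remains to show that our root vectors are Lusztig's. Let $M$ be a positive
module. Its space $\cD$ of \emph{smooth vectors} is the common domain of all
finite products of the $e_j,f_j,K_\mu$. It is dense by Theorem \ref{posrep}.

\begin{Thm}\label{lusztig}
We have $T_i\cD=\cD$, and $\Ad T_i(X)$ agrees with $\tau_i(X)$ on $\cD$ for
every generator $X$.
\end{Thm}

\begin{proof}
For $X=K_\mu,e_i,f_i$ the formula is Proposition \ref{weyl}.

\emph{Reduction to $X=f_j$.} Let $\alpha_{j^*}=-w_0\alpha_j$. Choosing a word
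that ends in $j$, we see from Propositions \ref{weyl} and \ref{simple} that
$T_{i_1}\cdots T_{i_N}$ acts by
\[
e_j\mapsto f_{j^*}\star K_{j^*}\inv,\qquad f_j\mapsto e_{j^*}\star K_{j^*},
\qquad K_j\mapsto K_{j^*}\inv .
\]
There is a Gaussian in the $H_j$ that conjugates every $Y$ of weight $\nu$ to
$Y\star K_\nu\inv$. Composing with it, we get $M^\omega\simeq M$ up to the
relabelling $j\mapsto j^*$. Since $M$ and $M^\omega$ have the same $T_i$ and
$\cD$, it is enough to treat $X=f_j$ with $j\neq i$.

By \eqref{stdchain} and \eqref{concat}, the $f$'s have a chain whose first and
last colours are $i$ and whose members of colour $j$ commute with $e_i$. Let
$m=-a_{ij}$ and drop the index $i$. If $m=0$, then $f_j$ commutes with $T$, so
assume $m>0$. For a member $y$ of colour $j$ write $f=A+B$, where $A$ and $B$
collect the members of colour $i$ before and after $y$. Then
\[
\br{A,B}=b_i^2,\qquad\br{K,y}=\br{y,A}=\br{B,y}=\tfrac m2b_i^2 .
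\]

\emph{The action on $y$.} We use \eqref{Tt}. The factor
$\gamma\inv k_t^2g(e/t)$ conjugates $y$ to $t^my\star K^{-m/2}$. This commutes
with $B$ and has bracket $mb_i^2$ with $A$. Since $g(f/t)=g(A/t)g(B/t)$, two
applications of \eqref{conj} give
\begin{align*}
\Ad\big(g(te)\inv T\big)(y)
&=\sum_r\qbin mr_{q_i}t^{m-r}\,y\star A^r\star K^{r-m}\\
&=\Ad g(tK\inv\star A\inv)\inv(y\star A^m).
\end{align*}
Letting $t\to0$ we get $\Ad T(y)=y\star A^m$. Hence
\[
F:=\Ad T(f_j)=\sum_yy\star A^m,
\]
where $A$ depends on $y$. On the space $\cW$ of the chain, the commutation
relations give $D_s(y\star A^{m-s})=y\star A^{m-s+1}$, because the terms
containing $B$ cancel. So $F=\tau_i(f_j)$ on $\cW$.

\emph{$\cW$ is a form core for $F$.} Write $A=a+A'$, with $a$ the first term of
$A$. Let $k\leq m$, and let $Y$ be a monomial having the same bracket with all
terms of $A$. Conjugating $Y\star a^k$ by $g(A'\star a\inv)$ gives
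\[
Y\star A^k=\sum_r\qbin kr_{q_i}Y\star a^{k-r}\star A'^{\,r}.
\]
By induction on the number of terms of $A$, the operator $F$ is a sum of
monomials with positive coefficients. The claim follows.

\emph{$\cD$ lies in the form domain of $F$.} Let $E=g(B\star A\inv)$ and
$y_0=\Ad E(y)$. Since $\Ad E(A)=f$ and $E$ commutes with $y\star A^m$, we have
$y_0\star f^m=y\star A^m$. By \eqref{conj}, $\Ad E\inv(y)$ is a sum with $y$ as
one of its terms. So the form domain of $y$ lies in that of $y_0$. For
$v\in\cD$, both $v$ and $f^mv$ lie in the form domain of $f_j$, hence in that
of $y_0$. Thus $v$ is in the domains of $U=y_0^{1/2}$ and
$V=y_0^{1/2}\star f^m$. The Cauchy--Schwarz inequality
\[
\|(U\star V)^{1/2}v\|^2\leq\|Uv\|\,\|Vv\|
\]
holds on the space $\cW$ of the pair $(y_0,f)$, and extends by density. Since
$U\star V=y\star A^m$, the claim follows.

\emph{Conclusion.} The polynomial $\tau_i(f_j)$ is symmetric. So for $v\in\cD$
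and $w\in\cW$,
\[
(F^{1/2}w,F^{1/2}v)=(\tau_i(f_j)w,v)=(w,\tau_i(f_j)v).
\]
As $\cW$ is a form core, $v$ lies in the domain of $F$ and $Fv=\tau_i(f_j)v$.

We now have $XT\inv v=T\inv\tau_i(X)v$ for all generators $X$ and all
$v\in\cD$. So $T\inv\cD$ is invariant under the generators, and
$T\inv\cD\subset\cD$. For the reverse inclusion, run the same argument on the
conjugate Hilbert space with the operators $\bar e_j,\bar f_j,\bar K_j\inv$.
This is a module, its chains are the reversed ones, and its Weyl element is
$\bar T\inv$.
\end{proof}

By iteration, $e_{\beta_k}$ agrees on $\cD$ with
$\tau_{i_1}\cdots\tau_{i_{k-1}}(e_{i_k})$, and likewise for $f_{\beta_k}$. With
Corollary \ref{braidrel}, this proves part (1) of the Main Theorem. In
$\cP_\lambda$ the space $\cD$ is a core for the generators by Theorem
\ref{posrep}, and it is invariant under all $T_i^{\pm1}$. So Lusztig's root
vectors are essentially self-adjoint on $\cD$, and their closures are the
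operators that appear in $R$.

\end{document}
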